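\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title{Sparse volatility matrix estimation from noisy high-frequency data at all dimensions and sparsity levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-dimensional It\^o process is observed with measurement errors at $n$ times, and each row of its integrated volatility matrix satisfies $\sum_j|\Gamma_{ij}|^q\lesssim\pi$, where $0\le q<1$. Tao, Wang and Zhou (2013) proved that the minimax rate in spectral norm is $\pi(n^{-1/4}\sqrt{\log p})^{1-q}$ when $p$ is large and $\pi$ is small. We remove both restrictions and show that the rate is
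\[
\min\Bigl\{\pi,\ \pi\bigl(n^{-1/4}\sqrt{\log(ep/\pi)}\bigr)^{1-q},\ p^{3/4}\pi^{1/4}n^{-1/4}\Bigr\}.
\]
The bounds match up to constants if $q=0$, if $p/\pi\ge n^{q/2+\delta}$, or if $p/\pi\le n^{q/3}(\log n)^{-2/3}$. In the remaining range they match up to a factor $(\log n)^{1-q}$. The third term is caused by correlation between the errors of different coordinates, and it is slower than the rate for $\sqrt n$ independent Gaussian observations. It is attained by a new estimator whose smoothing window depends on the direction. The volatility may be stochastic and need not be continuous.
\end{abstract}

\section{Introduction}

High-frequency prices are commonly modeled as an It\^o process observed with microstructure noise. In fixed dimension, the noise lowers the best rate for estimating the integrated volatility from $n^{-1/2}$ to $n^{-1/4}$ [Gloter and Jacod (2001)]. Multi-scale and pre-averaging estimators attain this rate [Zhang (2006), Jacod et al.\ (2009)], and Bibinger et al.\ (2014) found the efficiency bound for a matrix of fixed size.

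For large matrices, Wang and Zou (2010) introduced regularized estimators under sparsity. Tao, Wang and Zhou (2013), referred to below as TWZ, proved that thresholding attains the spectral norm rate $\pi(n^{-1/4}\sqrt{\log p})^{1-q}$, where $\pi$ bounds the row sums of $|\Gamma_{ij}|^q$. They showed that this rate is minimax provided that
\begin{equation}\label{old}
n^{\beta/2}\le p\le e^{\beta_0\sqrt n}\quad(\beta>1),\qquad
\pi\le\aleph\, n^{(1-q)/4}(\log p)^{-(3-q)/2}.
\end{equation}
Later work treats concentration of pre-averaging estimators [Kim and Wang (2016)], entry-dependent thresholds [Kim et al.\ (2018)], heavy tails [Shin, Kim and Fan (2023)] and the covariance matrix of the noise [Chang et al.\ (2024)]. As far as we know, the minimax rate for the model of TWZ has not been determined outside (\ref{old}).

This paper treats all $n$, $p$ and $\pi$. The answer is governed by the ratio $r=p/\pi$. For $r\ge n^{q/2+\delta}$, and for all $r$ when $q=0$, thresholding is optimal and $\log p$ must be replaced by $\log(er)$. For $r$ below $n^{q/3}$ by a logarithmic factor, the rate is $p^{3/4}\pi^{1/4}n^{-1/4}$. This can be smaller than the rate of TWZ by a power of $n$. Between these two ranges we determine the rate only up to a logarithmic factor.

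The exponent $3/4$ shows a limit of the familiar analogy between $n$ noisy observations and $\sqrt n$ clean ones. A sparse matrix has trace $O(p)$ and spectral norm $O(\pi)$. The sample covariance matrix of $\sqrt n\ge r$ Gaussian vectors would therefore have error $O(p^{1/2}\pi^{1/2}n^{-1/4})$ [Koltchinskii and Lounici (2017)]. We show that a single common factor in the noise costs a further factor $r^{1/4}$, and that no admissible noise costs more.

The upper bound in this range has two ingredients. We estimate the eigenspaces of the noise and smooth over longer windows in noisier directions. We also correct the moving averages nonlinearly, so that they stay within a fixed distance of the latent path. The correction avoids a logarithmic loss when the volatility reacts to past returns. The lower bounds come from models in which one group of coordinates is a sparse linear regression on another.

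Several ideas come from earlier work. Thresholding of covariance matrices was developed by Bickel and Levina (2008), and Deshpande and Montanari (2016) used soft thresholds below the universal level. Frequency weights that depend on the noise level appear in Bibinger et al.\ (2014). We use the sine transform as in TWZ. The prior on supports in our first lower bound is that of Cai and Zhou (2012). The Fourier construction in our second lower bound follows work on estimating a null distribution by Cai and Jin (2010) and Kotekal and Gao (2024). Kotekal and Gao (2023) connect that problem with equicorrelated noise.

Section~\ref{s2} describes the model and the estimators. Section~\ref{s3} gives their risk bounds. Section~\ref{s4} gives the lower bounds and the resulting rates. The theorems are proved in Section~\ref{s5}, and the supporting propositions in two appendices.

\section{Volatility matrix estimation}\label{s2}

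\subsection{The model set-up}

Let $X$ be a $p$-dimensional It\^o process,
\begin{equation}\label{model}
dX(t)=\mu_t\,dt+\sigma_t^\top dB_t,\qquad 0\le t\le1,
\end{equation}
where $B$ is a standard Brownian motion and $\mu,\sigma$ are predictable. The data are
\begin{equation}\label{data}
Y(t_\ell)=X(t_\ell)+\eps(t_\ell),\qquad t_\ell=\ell/n,\quad \ell=1,\dots,n,
\end{equation}
with centered, stationary, $M$-dependent errors. Put $\gamma(t)=\sigma_t^\top\sigma_t$. The target is the possibly random matrix $\Gamma=\int_0^1\gamma(t)\,dt$.

We write $|x|$ for the Euclidean norm, $x^{\otimes2}=xx^\top$ and $\sym(A)=A+A^\top$. For a scalar or vector $x$, soft thresholding is the $1$-Lipschitz map $\eta_\tau(x)=(1-\tau/|x|)_+\,x$. The estimators use the sparsity level $\pi$ through $r=p/\pi$.

\subsection{Estimators}

Let $m=\lfloor\sqrt{n/(M+1)}\rfloor$ and retain the observations $Y_l=Y(t_{(M+1)l})$, $1\le l\le m^2$. Divide them into $m$ consecutive blocks of size $m$, with averages $\bar Y_1,\dots,\bar Y_m$. When $m$ is below a fixed constant, we set all estimators to zero.

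A \emph{tracker} is a sequence of vectors $H=(H_b)_{b_0\le b\le m}$ such that $H_b$ is a function of $\bar Y_1,\dots,\bar Y_{b-1}$. With $\Delta H_b=H_b-H_{b-1}$, define
\begin{equation}\label{tildeG}
\tilde\Gamma(H)=\sum_{b=b_0+1}^m\sym\Bigl[\Delta H_b\bigl\{\bar Y_b-\tfrac12(H_b+H_{b-1})\bigr\}^\top\Bigr].
\end{equation}
The basic trackers are the moving averages $H^u_b=u^{-1}\sum_{i=1}^u\bar Y_{b-i}$. For $u=1$, formula (\ref{tildeG}) is the autocovariance-corrected realized covariance of Zhou (1996), applied to block averages.

\emph{The threshold estimator.} Take $b_0=2$ and put
\begin{equation}\label{th}
\hat\Gamma^{\rm th}=\bigl(\eta_\varpi(\tilde\Gamma_{ij}(H^1))\bigr)_{i,j\le p},\qquad
\varpi=\hbar\sqrt{\log(er)/m},
\end{equation}
where $\hbar$ is a large constant.

\emph{The directional estimator.} Estimate $\Sigma=\operatorname{Cov}(\eps(t_1))$ from the first block by
\[
\hat\Sigma=\frac1{2\lfloor m/2\rfloor}\sum_{l=1}^{\lfloor m/2\rfloor}(Y_{2l}-Y_{2l-1})^{\otimes2}.
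\]
Let $K=\lceil\frac12\log_2r\rceil$, $J=\lfloor K/2\rfloor$, $s_j=2^{K-j}$ for $0\le j\le J$, and $b_0=s_0+2$. Order the eigenvectors of $\hat\Sigma$ by decreasing eigenvalue. Let $Q_j$ be the projection onto those with index at least $4^j$. Put $Q_{J+1}=0$ and $P_j=Q_j-Q_{j+1}$, so that $P_0+\dots+P_J=I$.

At level $j$ we use the tracker
\begin{equation}\label{tracker}
H_b^{(j)}=H_b^{s_j}+\sum_{u}\eta_{\tau_{j,u}}\bigl(H_b^u-H_b^{2u}\bigr),\qquad
\tau_{j,u}=2^{j/8}(s_j/u)^{1/4}\sqrt{pu/m},
\end{equation}
where $u$ runs over the powers of two with $1\le u<s_j$. The estimator is
\begin{equation}\label{dir}
\hat\Gamma^{\rm dir}=\sum_{j=0}^J\bigl\{P_j\tilde\Gamma(H^{(j)})Q_j+Q_{j+1}\tilde\Gamma(H^{(j)})P_j\bigr\}.
\end{equation}
Thus each pair of directions is smoothed over the window suited to the noisier of the two.

\section{Risk bounds for the volatility matrix estimators}\label{s3}

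We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Throughout, $n\ge2$, $0\le q<1$, $4\le\pi\le p$ and $0^0=0$. The conditions are as follows.

\begin{itemize}
\item[A1.] The error vectors are independent of $X$ and form a centered, strictly stationary, $M$-dependent sequence, with $\E\exp\{\eps_i(t_1)^2/\kappa^2\}\le2$ for all $i$.
\item[A2.] $|\mu_i(t)|\le c_1$ and $\gamma_{ii}(t)\le c_2$ for all $i$ and $t$.
\item[A3.] $\max_i\sum_j|\Gamma_{ij}|^q\le\Psi\pi$ for a random variable $\Psi$ with $\E\Psi^2\le1$.
\end{itemize}

Let $\mathcal P_q(\pi)$ be the class of models (\ref{model})--(\ref{data}) satisfying A1--A3. After normalizing $\Psi$, these are the conditions of TWZ with three relaxations: $p$ is unrestricted, $\gamma$ may be degenerate, and only the marginals of the noise need be subGaussian. As in TWZ, the dependence between the errors of different coordinates is arbitrary. The models used in our lower bounds also satisfy the distributional conditions of TWZ, so our rates hold for their class as well.

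Constants $c,C>0$ depend only on $q,M,\kappa,c_1,c_2$, and on $\delta$ and $c_3$ where these appear. Define
\[
\psi_1=\pi\bigl(n^{-1/4}\sqrt{\log(er)}\bigr)^{1-q},\qquad
\psi_2=p^{3/4}\pi^{1/4}n^{-1/4},\qquad
\psi=\min\{\pi,\psi_1,\psi_2\}.
\]
Since $|\Gamma_{ij}|\le c_2$, condition A3 gives
\begin{equation}\label{normG}
\|\Gamma\|\le\max_i\sum_j|\Gamma_{ij}|\le c_2^{1-q}\Psi\pi .
\end{equation}
In particular, the zero estimator has mean squared error at most $C\pi^2$.

\begin{theorem}\label{T1}
Assume A1--A3 and $\log(er)\le m$. If the constant $\hbar$ is large enough, then
\[
\E\|\hat\Gamma^{\rm th}-\Gamma\|^2\le C\psi_1^2 .
\]
\end{theorem}

\begin{theorem}\label{T2}
Assume A1, A2 and $\E\|\Gamma\|^2\le c_3\pi^2$. If $r\le n^{1/3-\delta}$ for some $\delta>0$, then
\[
\E\|\hat\Gamma^{\rm dir}-\Gamma\|^2\le C\psi_2^2 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{T2} uses sparsity only through (\ref{normG}). The spot matrix $\gamma(t)$ may have spectral norm of order $p$, with eigenvectors that depend on the past of the process. The bound has no logarithmic factor, and it holds for arbitrarily large $p$ as long as $p/\pi$ is controlled.
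\end{remark}

\section{Optimal convergence rate}\label{s4}

Let
\[
\cR=\inf_{\check\Gamma}\sup_{\mathcal P_q(\pi)}\bigl(\E\|\check\Gamma-\Gamma\|^2\bigr)^{1/2},
\]
where the infimum is over all estimators based on the data (\ref{data}).

\begin{theorem}\label{T3}
For all $n$, $p$ and $\pi$,
\begin{align}
\cR&\ge c\,\pi\min\Bigl\{1,\ r^{1/2}n^{-1/4},\ \Bigl(n^{-1/4}\sqrt{\log(e+rn^{-q/2})}\Bigr)^{1-q}\Bigr\},\label{L1}\\
\cR&\ge c\,\pi\min\Bigl\{r^{3/4}n^{-1/4},\ \Bigl(n^{-1/4}\big/\sqrt{\log(er)}\Bigr)^{1-q}\Bigr\}.\label{L2}
\end{align}
Both bounds already hold for zero drift, constant volatility and Gaussian errors that are independent over time. For (\ref{L1}) the errors may also be taken independent across coordinates.
\end{theorem}

Combining the three theorems gives the main result.

\begin{theorem}\label{T4}
For all $n$, $p$ and $\pi$,
\[
c\,(\log n)^{-(1-q)}\,\psi\le\cR\le C\psi .
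\]
Moreover, $\cR\asymp\psi$ in each of the following cases.
\begin{itemize}
\item[(a)] If $q=0$, then $\cR\asymp\pi\min\{1,\ n^{-1/4}\sqrt{\log(ep/\pi)}\}$.
\item[(b)] If $p/\pi\ge n^{q/2+\delta}$ for some $\delta>0$, then $\cR\asymp\pi\min\{1,\ n^{-1/4}\sqrt{\log(ep/\pi)}\}^{1-q}$.
\item[(c)] If $p/\pi\le n^{q/3}(\log n)^{-2/3}$, then $\cR\asymp p^{3/4}\pi^{1/4}n^{-1/4}$.
\end{itemize}
\end{theorem}

\begin{remark}
Under (\ref{old}) we have $rn^{-q/2}\ge cp^{(1-q)/2}$, so case (b) contains the spectral norm theorem of TWZ. More generally, their rate is minimax whenever $\pi\le p^{1-\delta}n^{-q/2}$ and $\log p\le C\sqrt n$, by (\ref{L1}) and the upper bound. Cases (a) and (c) show that it is not minimax in general. For example, let $\pi$ be constant and $p=n^a$ with $0<a<q/3$. Then $\cR\asymp n^{-(1-3a)/4}$, which is polynomially smaller than $n^{-(1-q)/4}$.
\end{remark}

\begin{remark}
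Suppose A3 is replaced by $\|\Gamma\|\le\Psi\pi$. Then the minimax rate is $p^{3/4}\pi^{1/4}n^{-1/4}$ for all $r\le n^{1/3-\delta}$. This follows from Theorem~\ref{T2} and from (\ref{L2}) with $q$ close to one. Informally, a common noise factor gives one direction a noise variance of order $p$, while its volatility is at most of order $\pi$. Only about $\sqrt{n/r}$ frequencies are informative in that direction. Its covariance vector with the whole process is then estimated with error $\sqrt{p\pi}\,(n/r)^{-1/4}=\psi_2$.
\end{remark}

\begin{remark}
For $q>0$ and $n^{q/3}\le r\le n^{q/2}$, our bounds place $\cR$ within a factor $C(\log n)^{(1-q)/2}$ of $\pi n^{-(1-q)/4}$ on either side. We have not determined the exact logarithmic factor in the gap between cases (b) and (c).
\end{remark}

\subsection{Model transformation}\label{transf}

Take $X(t)=\sigma^\top B_t$ and independent $N(0,\Sigma)$ errors. Give the statistician an extra observation $Y(0)=\eps(0)$ with the same error law. As in Section~4.1 of TWZ, apply the orthogonal sine transform to the scaled increments $\sqrt n\{Y(t_\ell)-Y(t_{\ell-1})\}$. Here we simply keep $Y(0)$ in view: it is the first of the $n+1$ observations from which the increments are formed. To make the reduction exactly invertible, we use instead the $n$ increments with $Y(0)$ replaced by the known value $X(0)=0$. Their noise covariance over time is the tridiagonal matrix with diagonal $(1,2,\dots,2)$ and off-diagonal entries $-1$. Its $l$th smallest eigenvalue is $4\sin^2\vartheta_l$, where $\vartheta_l$ is the fraction $(2l-1)/(2n+1)$ of a right angle. This eigenvalue is at least $l^2/(4n^2)$.

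Diagonalizing this matrix shows that the data (\ref{data}) are equivalent to
\begin{equation}\label{U}
U_l=\sigma^\top V_l+\sqrt{\nu_l}\,e_l,\qquad \nu_l\ge \frac{l^2}{4n},\qquad l=1,\dots,n,
\end{equation}
where all $V_l\sim N(0,I)$ and $e_l\sim N(0,\Sigma)$ are independent. Comparison with an integral gives
\begin{equation}\label{info}
\sum_{l=1}^n(1+a\nu_l)^{-1}\le4\sqrt{n/a},\qquad a>0 .
\end{equation}

\subsection{Lower bound}\label{frame}

Put $d=\lfloor\pi/4\rfloor$ and $R=\lfloor p/(2d)\rfloor$. Then $d\asymp\pi$ and $\max(2,r)\le R\le4r$. Both constructions use two groups of $Rd$ coordinates. The first consists of $R$ independent Brownian factors, each repeated $d$ times. The second is a noisy linear function of these factors. Any remaining coordinates are independent of the rest and have a fixed law.

We reveal to the statistician the factor components $x_l\sim N(0,I_R)$ of $V_l$, which can only lower the risk. For any $Rd\times Rd$ submatrix of $\check\Gamma-\Gamma$, with row sums $z_i$, testing on a constant vector gives
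\begin{equation}\label{rows}
\|\check\Gamma-\Gamma\|^2\ge\frac1{Rd}\sum_iz_i^2 .
\end{equation}
It therefore suffices to show that each row sum is hard to estimate.

The models will have volatilities and noise variances at most $2$, and $\max_i\sum_j|\Gamma_{ij}|^q\le4d\le\pi$. Multiplying the data by a small constant puts them in $\mathcal P_q(\pi)$. Adding a sufficiently small independent Brownian motion, which the statistician could simulate, also gives the nondegeneracy required by TWZ. We suppress both adjustments.

\section{Proofs}\label{s5}

For a random scalar or vector $\xi$, write $\|\xi\|_{L^a}=(\E|\xi|^a)^{1/a}$.

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

Both theorems are trivial for bounded $m$, so let $m$ be large. The retained errors are i.i.d. The retained times span an interval $[0,t^*]$ with $t^*\ge1-2/m$. The volatility accumulated after $t^*$ has entries $O(1/m)$ and norm $O(p/m)$, which is negligible in Proposition~\ref{Ptail} and in Theorem~\ref{T2}. Neither of these uses sparsity. After rescaling time, we may therefore assume in their proofs that $M=0$ and $n=m^2$.

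We realize the noise on a product space and adjoin each error to the filtration at its observation time. Let $X^c$ be the martingale part of $X$, let $I_b=((b-1)/m,b/m]$, and write $\bar Y_b=\bar X_b+\bar\eps_b$. Any sequence $(H_b)$ is extended to continuous time by
\[
H(t)=H_{b-1}+\frac im\Delta H_b\quad\text{for }\ \frac{b-1}m+\frac i{m^2}<t\le\frac{b-1}m+\frac{i+1}{m^2},\quad 0\le i<m .
\]
For a tracker this process is predictable. Integrals involving trackers are over $(b_0/m,1]$, and sums over $b$ run from $b_0+1$ to $m$. Put $\Gamma_*=\int_{b_0/m}^1\gamma(t)\,dt$.

Propositions \ref{Pid}--\ref{Pnoise} are proved in Appendix~I.

\begin{proposition}\label{Pid}
For every tracker, $\tilde\Gamma(H)-\Gamma_*=\sym(F)+\mathcal B$, where
\[
F=\int(X-H)\,dX^\top+\sum_b\Delta H_b\,\bar\eps_b^\top,\qquad
\mathcal B=\{X(b_0/m)-H_{b_0}\}^{\otimes2}-\{X(1)-H_m\}^{\otimes2}.
\]
\end{proposition}

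\begin{proposition}\label{Ptail}
Under A1 and A2, the matrix $E=\tilde\Gamma(H^1)-\Gamma$ satisfies
\[
\PP(|E_{ij}|>x)\le C\exp\{-cm\min(x^2,x)\},\qquad x>0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T1}]
Write $\hat\Gamma^{\rm th}-\Gamma=(\eta_\varpi(E_{ij}))+\Xi$. The map $x\mapsto x-\eta_\varpi(x)$ is $1$-Lipschitz and bounded by $\varpi$. Hence $|\Xi_{ij}|\le\min(|\Gamma_{ij}|,2\varpi)$, and
\[
\|\Xi\|\le\max_i\sum_j|\Xi_{ij}|\le\Psi\pi(2\varpi)^{1-q}.
\]
For $\hbar\ge1$ we have $m\min(\varpi^2,\varpi)\ge\hbar\log(er)$. If $\hbar$ is large, Proposition~\ref{Ptail} gives
\[
\sum_{i,j}\E\,\eta_\varpi(E_{ij})^2\le\sum_{i,j}\bigl\{\E E_{ij}^4\cdot\PP(|E_{ij}|>\varpi)\bigr\}^{1/2}
\le\frac{Cp^2}{mr^2}=\frac{C\pi^2}m\le C\psi_1^2 .
\]
The Frobenius norm dominates the spectral norm, so the theorem follows.
\end{proof}

For Theorem~\ref{T2}, divide the data by $\sqrt\pi$. This replaces $p$ by $r$ in the thresholds (\ref{tracker}), and it gives
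\begin{equation}\label{norm}
\tr\gamma(t)+|\mu_t|^2\le Cr,\qquad \E\|\Gamma\|^2\le C .
\end{equation}
The goal is now an error of order $\rho$, where
\begin{equation}\label{sizes}
\rho^2=r^{3/2}/m\le Cm^{-3\delta},\qquad s_j\asymp2^{-j}\sqrt r,\qquad s_j\ge r^{1/4},\qquad 4^J\asymp\sqrt r .
\end{equation}

Fix $j$ and write $s=s_j$ and $\tau_u=\tau_{j,u}$. Put
\[
W_b^u=H_b^u-H_b^{2u},\qquad a_b^u=(1-\tau_u/|W_b^u|)_+\in[0,1],\qquad G_b=\sum_ua_b^uW_b^u,
\]
so that $H^{(j)}=H^s+G$. For the linear statistics $H^u$ and $W^u$, a superscript $X$ or $\eps$ denotes the part formed from the $\bar X_b$ or from the $\bar\eps_b$. Set $G_b^X=\sum_ua_b^uW_b^{u,X}$ and $G^\eps=G-G^X$. With $A=X-H^{s,X}-G^X$, the matrix $F$ of Proposition~\ref{Pid} is the sum of
\begin{align*}
F_1&=\int A\,dX^\top,\\
F_2&=-\int G^\eps\,dX^\top+\sum_b(\Delta G_b+\Delta H_b^{s,\eps})\,\bar\eps_b^\top,\\
F_3&=-\int H^{s,\eps}\,dX^\top+\sum_b\Delta H_b^{s,X}\,\bar\eps_b^\top .
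\end{align*}

We record some moment bounds. Scalar moment inequalities apply to each coordinate, and $\|\xi\|_{L^a}^2\le\sum_i\|\xi_i\|_{L^a}^2$ for $a\ge2$. Hence, for $t$ in the closure of $I_b\cup I_{b+1}$,
\begin{equation}\label{mom}
\begin{aligned}
\|X(t)-H_b^{u,X}\|_{L^a}+\|W_b^u\|_{L^a}&\le C_a\sqrt{ru/m},\\
\|H_b^{u,\eps}\|_{L^a}+\|\Delta H_b^u\|_{L^a}&\le C_a\sqrt{r/(um)}.
\end{aligned}
\end{equation}
The last bound uses $\Delta H_b^u=(\bar Y_{b-1}-\bar Y_{b-1-u})/u$.

\begin{proposition}\label{Psig}
$\E\|P_jF_1\|^2+\E\|F_1P_j\|^2\le C2^{-j/4}\rho^2$.
\end{proposition}

\begin{proposition}\label{Pnoise}
$\E\|F_2\|_F^2+\E\|Q_jF_3Q_j\|^2\le C(2^{-j}+2^{j-J})\rho^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $E_j=\tilde\Gamma(H^{(j)})-\Gamma_*$. By (\ref{mom}) and (\ref{sizes}), $\E\|\mathcal B\|^2\le C(rs_j/m)^2\le C4^{-j}\rho^2$. Since $P_j=P_jQ_j$, Propositions \ref{Pid}, \ref{Psig} and \ref{Pnoise} give
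\[
\E\|P_jE_jQ_j\|^2\le C(2^{-j/4}+2^{j-J})\rho^2 .
\]
Now $\Gamma_*=\sum_j(P_j\Gamma_*Q_j+Q_{j+1}\Gamma_*P_j)$, and each $E_j$ is symmetric. Therefore
\[
\bigl(\E\|\hat\Gamma^{\rm dir}-\Gamma_*\|^2\bigr)^{1/2}\le2\sum_{j=0}^J\bigl(\E\|P_jE_jQ_j\|^2\bigr)^{1/2}\le C\rho .
\]
Finally, $\|\Gamma-\Gamma_*\|\le Crb_0/m\le C\rho^2\le C\rho$. In the original units the error is at most $C\pi\rho\asymp\psi_2$.
\end{proof}

\subsection{Proofs of Theorems \ref{T3} and \ref{T4}}

We use the framework of Section~\ref{frame}. Propositions \ref{Ptest1} and \ref{Ptest2} are proved in Appendix~II. Below, $\upsilon>0$ is a small constant.

\medskip\noindent\emph{Step 1: Construct the first family.} Let
\begin{gather*}
L=\log(e+rn^{-q/2}),\qquad \epsilon_0=\min(1,n^{-1/4}\sqrt L),\qquad \epsilon=\upsilon\epsilon_0,\\
k=\max\bigl\{1,\lfloor\min(\epsilon_0^{-q},\sqrt R/2)\rfloor\bigr\}.
\end{gather*}
Then $k\epsilon^q\le1$, $k\epsilon^2\le1/2$ and $k\le R/2$. Choose $k$-subsets $S_1,\dots,S_{Rd}$ of $\{1,\dots,R\}$ uniformly among the collections in which no index is used more than $2kd$ times. A cyclic assignment shows that such collections exist. Independently, let $\theta_1,\dots,\theta_{Rd}$ be independent fair bits, and put $\beta_i=\theta_i\epsilon\one_{S_i}\in\mathbb R^R$.

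Let $Z$ be the vector of factors. The $i$th coordinate of the second group is
\[
\beta_i^\top Z(t)+\sqrt{1-|\beta_i|^2}\,Z_i'(t),
\]
where the $Z_i'$ are further independent Brownian motions. The noise covariance is $I_p$.

For a row of $\Gamma$ in the first group, the sum of $q$th powers is at most $d+2kd\epsilon^q\le3d$. For row $i$ of the second group it is at most
\[
1+kd\epsilon^q+\epsilon^{2q}\sum_{i'\ne i}|S_i\cap S_{i'}|\le1+d+2k^2d\epsilon^{2q}\le4d .
\]
So all these models are admissible.

\medskip\noindent\emph{Step 2: Obtain (\ref{L1}).}

\begin{proposition}\label{Ptest1}
If $\upsilon$ is small enough, every estimator of $\theta_i$ is wrong with probability at least $1/4$ under this prior.
\end{proposition}

Consider the submatrix of $\Gamma$ with rows in the second group and columns in the first. Its $i$th row sum is $\theta_i\epsilon kd$. By Proposition~\ref{Ptest1}, any estimator of this sum has mean squared error at least $(\epsilon kd)^2/16$. Hence (\ref{rows}) gives
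\[
\cR\ge\epsilon kd/4\ge c\pi\min(\epsilon_0^{1-q},\sqrt r\,\epsilon_0).
\]
Since $\epsilon_0\ge n^{-1/4}$, this proves (\ref{L1}).

\medskip\noindent\emph{Step 3: Construct the second family.} Bound (\ref{L2}) follows from (\ref{L1}) if $r\ge n^{q/2}$, and also if $r$ is bounded. So assume that $q>0$ and $r_0\le r\le n^{q/2}$, where $r_0$ is a large constant chosen after $\upsilon$. Put
\[
\varsigma^2=\frac1{800\sqrt n},\qquad T=\frac{\sqrt{8\log R}}\varsigma,\qquad
\alpha=\upsilon\min\{R^{-1/4}\varsigma,\ T^{q-1}/R\}.
\]
Then $\alpha T\le1$ and $R\le T^2$.

Fix a real even Schwartz function $\phi$ whose Fourier transform equals one on $[-1,1]$. Let $\phi_T(x)=T\phi(Tx)$ and $w(x)=\phi_T(x+\alpha)-\phi_T(x)$. The positive and negative parts $w_\pm$ have the same integral, say $z$. With $\delta_x$ denoting a point mass, define probability measures
\[
\lambda_0=\frac{\delta_0+w_+(x)\,dx}{1+z},\qquad
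\lambda_1=\frac{\delta_0+w_-(x-\alpha)\,dx}{1+z}.
\]
They satisfy
\begin{equation}\label{match}
\lambda_1*\delta_{-\alpha}-\lambda_0=(1+z)^{-1}(\delta_{-\alpha}-\delta_0)*(\delta_0-\phi_T).
\end{equation}
The Fourier transform of (\ref{match}) vanishes near zero. Hence the mean of $\lambda_1$ exceeds that of $\lambda_0$ by exactly $\alpha$. The bound $|w(x)|\le\alpha T^2\sup_{|y|\le1}|\phi'(Tx+y)|$ gives
\begin{equation}\label{lmom}
\int|x|^a\,d(\lambda_0+\lambda_1)\le C_a\alpha T^{1-a},\qquad a>0 .
\end{equation}

Let $\theta_1,\dots,\theta_R$ be independent fair bits. Given these, let $\mathbf B$ be an $R\times R$ matrix with independent entries $\mathbf B_{ij}\sim\lambda_{\theta_j}$. The first group is $Z$, observed with noise covariance $I_R$. The second is $\mathbf BZ+Z'$, where $Z'$ is an independent standard Brownian motion. It is observed with independent noise of covariance $I_R+\one\one^\top$. Each observed coordinate, including its error, is repeated $d$ times. Thus the volatility matrix of the two groups is
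\[
\begin{pmatrix}I&\mathbf B^\top\\ \mathbf B&I+\mathbf B\mathbf B^\top\end{pmatrix}\otimes\one_d\one_d^\top .
\]

Let $\mathcal E$ be the event that the sum of $|\mathbf B_{ij}|^q$ over each row and each column is at most one. On $\mathcal E$,
\[
\sum_{i'}|(\mathbf B\mathbf B^\top)_{ii'}|^q\le\sum_j|\mathbf B_{ij}|^q\sum_{i'}|\mathbf B_{i'j}|^q\le1,
\]
so the model is admissible.

Condition on $\theta$. By (\ref{lmom}), each of the $2R$ sums defining $\mathcal E$ has mean at most $C\upsilon\le1/2$. By Rosenthal's inequality, its centered moment of order $a\ge2$ is at most $C_a(T^{-qa/2}+T^{-q(a-1)})$. Taking $a=8/q$ gives $\PP(\mathcal E^c)\le CRT^{-4}\le0.1$ when $r_0$ is large.

\medskip\noindent\emph{Step 4: Obtain (\ref{L2}).}

\begin{proposition}\label{Ptest2}
If $\upsilon$ is small and $r_0$ is large, every estimator of $\theta_j$ is wrong with probability at least $0.45$ under this prior.
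\end{proposition}

Let $\zeta_j=\sum_i\mathbf B_{ij}$. Its two conditional means given $\theta_j$ differ by $R\alpha$, and its conditional variance is at most $CR\alpha/T$. Moreover,
\[
R\alpha T=\upsilon\min\bigl(R^{3/4}\sqrt{8\log R},\ T^q\bigr)
\]
is large when $r_0$ is large. By Chebyshev's inequality, $\zeta_j$ is within $R\alpha/4$ of its conditional mean with probability at least $0.9$. Proposition~\ref{Ptest2} then implies, for every estimator $\check\zeta_j$,
\[
\PP\bigl(|\check\zeta_j-\zeta_j|\ge R\alpha/4,\ \mathcal E\bigr)\ge0.45-0.1-0.1=1/4 .
\]
The submatrix with rows in the first group and columns in the second has row sums $d\zeta_j$. By (\ref{rows}), every estimator satisfies
\[
\sup_{\mathcal P_q(\pi)}\E\|\check\Gamma-\Gamma\|^2\ge\E\bigl[\|\check\Gamma-\Gamma\|^2\,1_{\mathcal E}\bigr]\ge(dR\alpha)^2/64 .
\]
Since $R\alpha=\upsilon\min(R^{3/4}\varsigma,T^{q-1})$, this proves (\ref{L2}) and completes the proof of Theorem~\ref{T3}. \qed

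\begin{proof}[Proof of Theorem~\ref{T4}]
For bounded $n$ we have $\cR\asymp\psi\asymp\pi$, so let $n$ be large. The zero estimator gives $\cR\le C\pi$. This implies $\cR\le C\psi_1$ when $\log(er)>m$, and Theorem~\ref{T1} gives the same bound otherwise. If $\psi_2\le\psi_1$, then $r^{3/4}\le n^{q/4}\sqrt{\log(er)}$. Hence $r\le n^{(1+q)/6}$, and Theorem~\ref{T2} applies with $\delta=(1-q)/6$. Thus $\cR\le C\psi$ in all cases.

In cases (a) and (b), put $x=rn^{-q/2}\ge1$. Then $\log(e+x)\asymp\log(er)$ and $r^{1/2}n^{-1/4}=x^{1/2}n^{-(1-q)/4}$. So (\ref{L1}) gives $\cR\ge c\min(\pi,\psi_1)$. In case (c), bound (\ref{L2}) gives $\cR\ge c\psi_2$.

For the general lower bound, case (b) with $\delta=1/2$ covers $r\ge n$. For $r<n$, bound (\ref{L2}) gives
\[
\cR\ge c\min\bigl\{\psi_2,\ \psi_1(\log(er))^{-(1-q)}\bigr\}\ge c(\log n)^{-(1-q)}\psi . \qedhere
\]
\end{proof}

\section*{Appendix I: Proofs of Propositions \ref{Pid}--\ref{Pnoise}}

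\subsection*{I.1. Proof of Proposition \ref{Pid}}

Write $X_l=X(l/m^2)$, and let $h_l$ interpolate linearly between the values $h_{bm}=H_b$. Apply It\^o's formula on each observation interval and sum over $b_0m<l\le m^2$. This gives
\[
\sum_l\bigl\{(X_l-h_{l-1})^{\otimes2}-(X_{l-1}-h_{l-1})^{\otimes2}\bigr\}=\Gamma_*+\sym\int(X-H)\,dX^\top .
\]
The left side equals $\sum_l\{(X_l-h_{l-1})^{\otimes2}-(X_l-h_l)^{\otimes2}\}-\mathcal B$. In this last sum, block $b$ contributes
\[
\sym(\Delta H_b\bar X_b^\top)-H_b^{\otimes2}+H_{b-1}^{\otimes2}
=\sym\bigl[\Delta H_b\{\bar X_b-\tfrac12(H_b+H_{b-1})\}^\top\bigr].
\]
Substituting $\bar X_b=\bar Y_b-\bar\eps_b$ proves the claim. \qed

\subsection*{I.2. Proof of Proposition \ref{Ptail}}

Let $H=H^1$ and $D=X-H$, and put
\[
\xi_b=\int_{I_b}D_i\,dX_j^c+(\Delta H_b)_i(\bar\eps_b)_j .
\]
For $t\in I_b$, the variables $D_i(t)$, $(\Delta H_b)_i$ and $(\bar\eps_b)_j$ involve only increments and errors from blocks $b-2$, $b-1$ and $b$. For continuous martingales, the Burkholder--Davis--Gundy inequality in $L^a$, $a\ge2$, holds with constant $C\sqrt a$ [Davis (1976)]. Conditionally on the past at time $(b-3)/m$, these three variables therefore have $L^a$ norms at most $C\sqrt{a/m}$.

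It follows that $\xi_b$ has conditional mean zero and conditional $L^a$ norm at most $Ca/m$. Its conditional moment generating function at $\lambda$ is thus at most $e^{C\lambda^2/m^2}$ for $|\lambda|\le cm$. Multiplying these bounds along each residue class of $b$ modulo $3$ gives the stated tail for $\sum_b\xi_b$.

The drift term $\int D_i\mu_j\,dt$ has $L^a$ norm at most $C\sqrt{a/m}$. The entries of $\mathcal B$ and of $\Gamma-\Gamma_*$ have $L^a$ norms at most $Ca/m$. Each of these obeys the same tail bound, and Proposition~\ref{Pid} finishes the proof. \qed

\subsection*{I.3. Two matrix lemmas}

We use the noncommutative Burkholder--Gundy inequality of Pisier and Xu (1997). For matrix martingale differences $\Delta_l$ and even $k\ge2$, it states that $\Phi=\sum_l\Delta_l$ satisfies
\begin{equation}\label{PX}
\E\tr(\Phi\Phi^\top)^{k/2}\le C_k\,\E\Bigl[\tr\Bigl(\sum_l\Delta_l\Delta_l^\top\Bigr)^{k/2}+\tr\Bigl(\sum_l\Delta_l^\top\Delta_l\Bigr)^{k/2}\Bigr],
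\end{equation}
with $C_k$ independent of the dimension.

We also use Lenglart's inequality [Revuz and Yor (1999), Proposition IV.4.7]. Let $U$ and $V$ be nonnegative, continuous and adapted, with $V$ increasing. If $\E U_\tau\le\E V_\tau$ for all bounded stopping times $\tau$, then $\E\sup_tU_t^a\le C_a\E V_\infty^a$ for $0<a<1$.

\begin{lemma}\label{LBDG}
Let $N$ be a continuous vector martingale with $d\langle N\rangle_t=g_t\,dt$, and let $A$ be a predictable vector process. Put
\[
\Phi=\int A\,dN^\top,\qquad V_1=\int\tr(g_t)\,A_tA_t^\top dt,\qquad V_2=\int|A_t|^2g_t\,dt,
\]
and assume $\E\tr V_1<\infty$. Then $\tr V_1=\tr V_2$, and for even $k\ge4$ and any $D\ge1$,
\[
\E\|\Phi\|^2\le C_kD^{2/k}\,\E\bigl(\|V_1\|+\|V_2\|+D^{-1}\tr V_1\bigr).
\]
\end{lemma}

\begin{proof}
Regard the integrals as processes, and first stop them so that they are bounded. Apply (\ref{PX}) to their increments along partitions with mesh tending to zero. The two square functions converge to $V_1$ and $V_2$ in every $L^a$. Removing the localization gives, for each stopping time $\tau$,
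\[
\E\|\Phi_\tau\|^k\le C_k\E\bigl\{\tr V_1(\tau)^{k/2}+\tr V_2(\tau)^{k/2}\bigr\}.
\]
The process in braces is continuous and increasing. Apply Lenglart's inequality with $a=2/k$, and use
\[
\tr V^{k/2}\le\|V\|^{k/2-1}\tr V\le D\bigl(\|V\|+D^{-1}\tr V\bigr)^{k/2}. \qedhere
\]
\end{proof}

In the rest of this appendix, (\ref{norm}) and (\ref{sizes}) are in force.

\begin{lemma}\label{LS}
Let $1\le u\le4s_0$ be an integer. For $1\le b\le m$, let $\omega_b$ be a deterministic function on $[0,1]$, bounded by one and vanishing outside $I_b\cup\dots\cup I_{b+u-1}$. Then
\[
\E\Bigl\|\sum_b\Bigl(\int_0^1\omega_b\,dX\Bigr)^{\otimes2}\Bigr\|\le Cu .
\]
\end{lemma}

\begin{proof}
It suffices to prove the bound $C$ when $b$ runs over one residue class modulo $u$. The supports then lie in disjoint intervals $(y_b,y_b+h]$, where $h=u/m$ and $rh\le Cm^{-3\delta}$. The drift contributes at most $Crh$, so we may replace $X$ by $X^c$.

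For $0\le v\le h$, let
\[
w_b(v)=\int_{y_b}^{y_b+v}\omega_b\,dX^c,\qquad S(v)=\sum_bw_b(v)^{\otimes2},\qquad S^*=\sup_v\E\|S(v)\|<\infty .
\]
By It\^o's formula, $S(v)=\Gamma_v+\sym\int A\,(dX^c)^\top$ with $0\preceq\Gamma_v\preceq\Gamma$. Here $A_t=\omega_b(t)w_b(t-y_b)$ on $(y_b,y_b+v]$, and $A_t=0$ elsewhere.

Apply Lemma~\ref{LBDG} with $D=r\le m$. Since $\int AA^\top dt\preceq\int_0^hS(v')\,dv'$, we have $\E\|V_1\|\le CrhS^*$ and $\E\tr V_1\le Cr^2h$. Also $\|V_2\|\le\|\Gamma\|\sup_t|A_t|^2$. There are at most $m$ intervals, so $\sup_t|A_t|^2$ has $L^k$ norm at most $C_km^{1/k}rh$. Altogether,
\[
S^*\le C+C_k\bigl\{m^{3/k}rh\,(1+S^*)\bigr\}^{1/2}.
\]
Choosing $k\ge1/\delta$ gives $S^*\le C$.
\end{proof}

\subsection*{I.4. Proof of Proposition \ref{Psig}}

We have $H^1=H^s+\sum_uW^u$. Hence, for $t\in I_b$, the vector $A_t$ is a convex combination of the two vectors
\begin{equation}\label{Arep}
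X(t)-H_{b'}^{1,X}+\sum_u(1-a_{b'}^u)W_{b'}^{u,X},\qquad b'\in\{b-1,b\}.
\end{equation}

\emph{Size in a given direction.} Define
\[
\|A\|_*=\Bigl\|\int AA^\top dt\Bigr\|^{1/2}=\sup_{|v|=1}\Bigl\{\int(v^\top A_t)^2dt\Bigr\}^{1/2}.
\]
This is a seminorm, and it does not increase when $A$ is multiplied by a scalar function with values in $[0,1]$. Each $W_b^{u,X}$ has the form $\int\omega\,dX$, with $|\omega|\le1$ supported on the $2u$ preceding blocks. The first term of (\ref{Arep}) has this form on three blocks, for each fixed position of $t$ within its block. Lemma~\ref{LS} and the triangle inequality give
\begin{equation}\label{Astar}
\bigl(\E\|A\|_*^2\bigr)^{1/2}\le Cm^{-1/2}+C\sum_u\sqrt{u/m}\le C\sqrt{s/m}.
\end{equation}
The drift part of $F_1$ has norm at most $\|A\|_*(\int|\mu_t|^2dt)^{1/2}$. Its mean square is therefore at most $Crs/m\le C2^{-j}\rho^2$.

\emph{Euclidean size.} By definition, $(1-a_b^u)|W_b^u|\le\tau_u$. Also
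\[
\sum_u\tau_u\le\Lambda:=6\cdot2^{j/8}\sqrt{rs/m}.
\]
So (\ref{Arep}) gives $|A_t|\le\Lambda+\xi_t$, where
\[
\xi_t=\sum_{b'\in\{b-1,b\}}\Bigl(|X(t)-H_{b'}^{1,X}|+\sum_u|W_{b'}^{u,\eps}|\Bigr).
\]
By (\ref{mom}), $\|\xi_t\|_{L^a}\le C_a\sqrt{r/m}$.

Put $A'=A\,1\{|A|\le2\Lambda\}$ and $A''=A-A'$. If $A_t''\ne0$, then $\xi_t>\Lambda$ and $|A_t|\le2\xi_t$. Since $s\ge r^{1/4}$,
\[
\E|A_t''|^2\le4\Lambda^{-8}\,\E\xi_t^{10}\le C(r/m)s^{-4}\le C/m .
\]
The It\^o isometry gives $\E\|\int A''(dX^c)^\top\|_F^2\le Cr/m\le C4^{-J}\rho^2$.

\emph{The main term.} The projection $P_j$ is known at time $1/m$. We apply Lemma~\ref{LBDG} with $k=16$ to each of
\[
\Phi=\int P_jA'\,(dX^c)^\top\qquad\text{and}\qquad\Phi=\int A'\,(P_j\,dX^c)^\top .
\]
In both cases $\|V_1\|\le Cr\|A\|_*^2$ and $\|V_2\|\le4\Lambda^2\|\Gamma\|$. By (\ref{Astar}),
\[
\E(\|V_1\|+\|V_2\|)\le C\Lambda^2\le C2^{-3j/4}\rho^2 .
\]
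If $j<J$, one of $V_1,V_2$ has rank at most $3\cdot4^j$, and their traces agree. Taking $D=3\cdot4^j$ gives $\E\|\Phi\|^2\le C2^{-j/2}\rho^2$.

If $j=J$, we use $\tr V_2\le Cr\Lambda^2$ and take $D=r\asymp16^J$. This gives $\E\|\Phi\|^2\le C2^{J/2-3J/4}\rho^2=C2^{-J/4}\rho^2$. Adding the three contributions proves the proposition. \qed

\subsection*{I.5. Proof of Proposition \ref{Pnoise}}

\emph{The term $F_2$.} Markov's inequality and (\ref{mom}) with $a=32$ give
\[
\PP(a_b^u\ne0)\le C2^{-4j}(u/s)^8 .
\]
Since soft thresholding is $1$-Lipschitz,
\[
|\Delta G_b|\le\sum_u|\Delta W_b^u|\,1\{a_b^u+a_{b-1}^u\ne0\},\qquad
|G_b^\eps|\le\sum_u|W_b^{u,\eps}|\,1\{a_b^u\ne0\}.
\]
H\"older's inequality and (\ref{mom}) yield
\[
\|\Delta G_b\|_{L^2}+\|G_b^\eps\|_{L^2}\le C\sum_u\sqrt{\frac r{um}}\;2^{-j}\Bigl(\frac us\Bigr)^2\le C2^{-j}\sqrt{\frac r{sm}} .
\]
Also $\E|\Delta H_b^{s,\eps}|^2\le Cr/(s^2m)$. The vector $\bar\eps_b$ is centered and independent of the past, with $\E|\bar\eps_b|^2\le Cr/m$. Orthogonality of martingale differences, the It\^o isometry and (\ref{norm}) now give
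\[
\E\|F_2\|_F^2\le C4^{-j}\frac{r^2}{sm}+C\frac{r^2}{s^2m}\le C(2^{-j}+4^{j-J})\rho^2 .
\]

\emph{The projected noise.} The pure noise part of $\hat\Sigma$ is an average of $\lfloor m/2\rfloor$ independent matrices with mean $\Sigma$. The terms containing increments of $X$ have root mean square Frobenius norm $O(r/m)$. Hence $\E\|\hat\Sigma-\Sigma\|_F^2\le Cr^2/m$, and also $\E(\tr\hat\Sigma)^2\le Cr^2$. By construction, $\|Q_j\hat\Sigma Q_j\|\le4^{-j}\tr\hat\Sigma$. Since $4^j\le C\sqrt m$,
\begin{equation}\label{QSQ}
\bigl(\E\|Q_j\Sigma Q_j\|^2\bigr)^{1/2}\le Cr4^{-j}.
\end{equation}

\emph{The term $F_3$.} Up to sign and transposition, each of the two parts of $F_3$ has the form $\sum_{l\ge2}\bar\eps_lw_l^\top$. Here $w_l=s^{-1}\int\omega_l\,dX$, and $\omega_l$ is deterministic, bounded by one and supported on $s+1$ consecutive blocks at a fixed offset from block $l$. Let $S=\sum_lw_lw_l^\top$. Lemma~\ref{LS} and the moment bounds give
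\begin{equation}\label{Sb}
\E\|S\|\le C/s,\qquad \|\tr S\|_{L^2}\le Cr/s,\qquad
\E\|S\|_F\le(\E\|S\|\cdot\E\tr S)^{1/2}\le C\sqrt r/s .
\end{equation}

Let $\E'$ denote expectation given $X$ and the errors of the first block. Under this conditioning the $w_l$ and $Q_j$ are fixed, and the vectors $e_l=Q_j\bar\eps_l$ are i.i.d.\ and centered. For $\Phi=\sum_le_lw_l^\top$,
\[
\Phi\Phi^\top=\sum_{l,l'}(w_l^\top w_{l'})\,e_le_{l'}^\top,\qquad
\E'\Phi\Phi^\top=\frac{\tr S}m\,Q_j\Sigma Q_j .
\]
After centering, terms belonging to different unordered pairs $\{l,l'\}$ are orthogonal. Also $\sum_{l,l'}(w_l^\top w_{l'})^2=\|S\|_F^2$ and $\E'|e_l|^4\le C(r/m)^2$. Therefore
\[
\E'\|\Phi\|^2\le\frac{\tr S}m\|Q_j\Sigma Q_j\|+C\frac rm\|S\|_F .
\]
By (\ref{QSQ}) and (\ref{Sb}),
\[
\E\|\Phi\|^2\le C\frac{4^{-j}r^2}{sm}+C\frac{r^{3/2}}{sm}\le C(2^{-j}+2^{j-J})\rho^2 .
\]
This proves the proposition. \qed

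\section*{Appendix II: Proofs of Propositions \ref{Ptest1} and \ref{Ptest2}}

\subsection*{II.1. Proof of Proposition \ref{Ptest1}}

Reveal $\theta_{i'}$ and $S_{i'}$ for all $i'\ne i$. At most $R/2$ indices are used $2kd$ times by these sets. Conditionally, $S_i$ is uniform among the $k$-subsets of the remaining $R'\ge R/2$ indices.

Given the $x_l$, the other coordinates of $U_l$ carry no information about $(\theta_i,S_i)$. So the relevant data are the independent pairs $(x_l,u_l)$, where
\[
u_l=\beta_i^\top x_l+(1+\nu_l-|\beta_i|^2)^{1/2}g_l,\qquad g_l\sim N(0,1).
\]
After dividing $u_l$ by $\sqrt{1+\nu_l}$, the pair has covariance matrix
\[
I+\Delta_v,\qquad \Delta_v=\begin{pmatrix}0&v\\v^\top&0\end{pmatrix},\qquad v=\frac{\beta_i}{\sqrt{1+\nu_l}} .
\]
Let $f_v$ be its density. A Gaussian integral gives
\[
\int\frac{f_vf_{v'}}{f_0}=\det(I-\Delta_v\Delta_{v'})^{-1/2}=(1-v^\top v')^{-1}.
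\]

Let $N$ be the size of the overlap of two independent copies of $S_i$. Recall that $\epsilon^2N\le1/2$. By (\ref{info}), the chi-square divergence of the law under $\theta_i=1$ from the law under $\theta_i=0$ satisfies
\[
1+\chi^2=\E\prod_l\Bigl(1-\frac{\epsilon^2N}{1+\nu_l}\Bigr)^{-1}\le\E e^{8\sqrt n\,\epsilon^2N}\le\E e^{8\upsilon^2LN}.
\]
The hypergeometric moment generating function is bounded by the binomial one [Hoeffding (1963), Theorem 4]. Hence
\[
1+\chi^2\le\exp\Bigl\{\frac{2k^2}R\bigl(e^{8\upsilon^2L}-1\bigr)\Bigr\}.
\]
Our choice of $k$ gives $R/(4k^2)\ge\max(1/2,\,rn^{-q/2}/4)$. For small $\upsilon$ we thus have $8\upsilon^2L\le\log\{1+R/(4k^2)\}$, and so $\chi^2\le e^{1/2}-1<1$. The total variation distance is then at most $1/2$, which proves the claim. \qed

\subsection*{II.2. Proof of Proposition \ref{Ptest2}}

Condition on all the $x_l$ and on all columns of $\mathbf B$ except the $j$th, which we call $\beta$. By (\ref{U}), the relevant data are independent vectors with laws
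\[
N\bigl(x_{lj}\beta,\ (1+\nu_l)I+\nu_l\one\one^\top\bigr),\qquad l=1,\dots,n .
\]
The generalized least squares estimator is sufficient and has law $N(\beta,\Omega)$. The eigenvalues of $\Omega^{-1}$ on $\one^\perp$ and on $\one$ are, respectively,
\[
\sum_l\frac{x_{lj}^2}{1+\nu_l}\qquad\text{and}\qquad\sum_l\frac{x_{lj}^2}{1+(R+1)\nu_l}.
\]
By (\ref{info}) and Markov's inequality, with probability at least $0.98$ they are at most $400\sqrt n$ and $400\sqrt{n/R}$. On this event,
\[
\Omega\succeq\varsigma^2(I+R^{-1/2}\one\one^\top).
\]
The data can then be simulated from
\[
y=\beta+\varsigma g+\varsigma R^{-1/4}g_0\one,\qquad (g,g_0)\sim N(0,I_{R+1}).
\]

When $\theta_j=1$, write $y=(\beta-\alpha\one+\varsigma g)+(\alpha+\varsigma R^{-1/4}g_0)\one$. Let $\varphi_\varsigma$ be the $N(0,\varsigma^2)$ density. We compare the common shift and the $R$ independent coordinates separately. By (\ref{match}), the total variation distance between the two laws of $y$ is at most
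\[
\frac{\alpha R^{1/4}}\varsigma+R\,\|\varphi_\varsigma-\phi_T*\varphi_\varsigma\|_1 .
\]
The first term is at most $\upsilon$.

For the second, rescale to unit variance. The function $f$ inside the norm then has Fourier transform
\[
\hat f(\omega)=\{1-\hat\phi(\omega/(T\varsigma))\}e^{-\omega^2/2},
\]
which vanishes for $|\omega|\le T\varsigma$. The Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\|f\|_1\le C(\|\hat f\|_2+\|\hat f'\|_2)\le Ce^{-(T\varsigma)^2/4}=CR^{-2}.
\]
Every estimator of $\theta_j$ is therefore wrong with probability at least $0.49(1-\upsilon-C/R)\ge0.45$. \qed

\end{document}
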